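# Matching rates in many-server queues with skill-based routing and impatient customers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a queue with impatient customers of several types, several pools of servers and an arbitrary compatibility graph. A free server takes the longest-waiting compatible customer, and an arriving customer takes the longest-idle compatible server. Adan, Boon and Weiss conjectured that, as the number of servers grows, the matching rates converge to those of the FCFS infinite bipartite matching model, so that a system can be staffed to attain prescribed rates and waiting times. We show that this conjecture holds when service times depend only on the server type, and that it fails in general.

Our first result is a product-form stationary distribution for Poisson arrivals, exponential server-dependent service times and general type-dependent patience. Our second result identifies the many-server limit for renewal arrivals, any server-dependent service time densities with finite mean, and any staffing. Our third result is a system, with service times depending on both types, in which two different prescriptions lead to the same staffing.

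## 1 Introduction

In call centres, hospitals and data centres, not every server can handle every customer. A natural way to operate such a system is the FCFS-ALIS policy (first come first served, assign longest idle server). The policy is easy to implement but hard to analyse. The central unknowns are the *matching rates*, the long-run rates at which customers of a given type are served by servers of a given type. They determine the workload of each pool, and hence the required staffing.

Product-form results have made these rates computable in an idealised setting. In the infinite matching model of [8], an i.i.d. sequence of customer types is matched in FCFS order to an independent i.i.d. sequence of server types, and [3] gives an exact formula for the resulting rates. In a queue, servers do not become available in i.i.d. order, since each service completion results from an earlier match. Adan, Boon and Weiss [1] argued that this feedback should vanish when there are many servers. They conjectured that the formula of [3] then applies under general service time and patience distributions, and they derived from it a staffing rule for prescribed matching rates and waiting times. For overloaded systems with server-dependent exponential service times, this behaviour had been proposed in [4]. To our knowledge, the conjecture has remained open for general graphs even in that case.

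In this paper we prove the conjecture for server-dependent service times and disprove it in general. We start from the method behind the token-based central queue of [6]. There, the state records where each token stands in the order of arrival and omits the types of the waiting customers. The balance equations then split into one identity per token, which follows from a telescoping sum. We measure the position of a server in time instead of in numbers of customers. The telescoping sum becomes an integral, and this leaves room for arbitrary patience distributions. The result is a product-form stationary distribution (Theorem 1).

The product form supplies two tools. The first is a concave function whose maximisers describe the many-server limit. We show that it continues to do so for renewal arrivals and general server-dependent service times, where no product form is available (Theorem 5). This proves the conjecture for such service times in the underloaded, critical and overloaded regimes. It also covers systems that split into subsystems with different waiting times.

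The second tool is an expression for the rates of the infinite matching model as the probability that one random variable is the smallest of a group. We use it to construct two prescriptions that lead to the same staffing but to different matching rates (Theorem 8). Thus the conjecture fails when service times depend on the customer type as well as the server type.

Section 2 reviews earlier work, and Section 3 describes the model and the conjecture. We derive the product form in Section 4 and the many-server limit in Section 5. The counterexample is given in Section 6. The longer proofs are in the appendices.

## 2 Related work

Without abandonments, product forms for skill-based queues with exponential server-dependent service times were obtained in [18] under a random assignment condition and in [4] under ALIS. The token-based central queue [6] unifies the former model with the order-independent queue; see [11] for a survey. With abandonments, exact results are known for the M/M/n+G queue [7], and for N-shaped matching queues with exponential patience [9]. We are not aware of an exact solution for a general graph with general patience.

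Many-server FCFS systems with abandonments were studied through a fluid model in [17], which determines the matching rates for certain classes of graphs. The decomposition of an overloaded system into pooled subsystems is derived in [4], where the effect of abandonments is discussed heuristically. The many-server limit of the exponential N-system is found in [19], and further fluid models appear in [15]. The evidence in [1] consists of a heuristic argument and simulations. The infinite matching model is analysed further in [2].

For general service times, convergence of a many-server fluid model to equilibrium is delicate even with one customer type and one pool. Entropy arguments are used for that case in [5], and deterministic service times can cause persistent oscillations [14]. Our Appendix A also uses an entropy argument. Its new ingredient is a cancellation between the pools, modelled on the product form. Appendix B separates time scales in the spirit of [12]. The description of FCFS as joining the least workload is classical; see [10]. Finally, [16] showed that load balancing between large pools can be unstable when service rates depend on both types. Our counterexample has a different cause, namely non-uniqueness of the equilibrium equations.

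## 3 Model description

*Customers and servers.* There are finite sets $\mathcal C$ of customer types and $\mathcal S$ of server types. Type $c$ is compatible with the server types in a non-empty set $\mathcal S_c$, and every server type is compatible with some customer type. For $x\in\mathbb R^{\mathcal S}$ we write
$$x_{[c]}=\min_{s\in\mathcal S_c}x_s .$$
The interarrival times are i.i.d. copies of a fixed positive random variable with mean one, divided by $\lambda$. Each customer is of type $c$ with probability $\alpha_c>0$. The pool of type $s$ has $n_s$ servers, and $n=\sum_s n_s$.

*Patience and service times.* A type-$c$ customer abandons if its service has not started when its patience runs out. The patience has a continuous tail function $\bar F_c$, with $\bar F_c=1$ on $(-\infty,0]$ and $\bar F_c(\infty)=0$. We put $H_c(x)=\int_0^x\bar F_c(u)\,du$ for $x\in\mathbb R$. The service of a type-$c$ customer by a type-$s$ server has mean $m_{cs}$. All primitive random variables are independent. Our positive results use the following condition.

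**Condition 1.** *The service time distribution depends only on the server type $s$. It has a density $g_s$, a tail $\bar G_s$ and a finite mean $m_s$.*

*State descriptor.* The system operates under FCFS-ALIS and starts empty. All servers count as idle since time 0, and ties among them are broken by a uniformly random order.

The *free epoch* of server $i$ at time $t$ is the epoch at which it completes its last service of a customer who arrived in $[0,t]$. It is 0 if there is no such customer. We denote it by $t+V_i(t)$. Thus $V_i(t)$ is the remaining work of a busy server, or minus the idle time of an idle one.

A server starts on a later customer only if no earlier compatible customer is waiting, so later customers do not affect earlier ones. The dynamics are therefore as follows. Between arrivals, all $V_i$ decrease at unit rate. An arriving customer is offered the compatible server $i$ with the smallest $V_i$. It is served if and only if its patience exceeds $V_i$. In that case we say that it is *assigned* to $i$, and $V_i$ is replaced by $V_i^++\sigma$, where $\sigma$ is the service time.

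Let $y_s(t)$ be the minimum of $V_i(t)$ over pool $s$, and let $Y_s(t)=t+y_s(t)$. The function $Y_s$ is non-decreasing. A customer assigned to pool $s$ waits for a time $y_s^+$, and its server has been idle for a time $y_s^-=\max(-y_s,0)$.

*Matching rates.* We define $R_{cs}(T)$ as the number of type-$c$ customers who arrive in $[0,T]$ and are assigned to pool $s$, divided by $\lambda T$.

*The infinite matching model.* Let $a\in[0,\infty)^{\mathcal C}$ and $b\in(0,\infty)^{\mathcal S}$. For $A\subseteq\mathcal S$, put $\mathcal U(A)=\{c:\mathcal S_c\subseteq A\}$ and $b(A)=\sum_{s\in A}b_s$, and similarly for $a$.

**Condition 2.** *The pair $(a,b)$ is called pooled if $a(\mathcal C)=b(\mathcal S)$ and $a(\mathcal U(A))<b(A)$ for every non-empty proper subset $A$ of $\mathcal S$.*

Take independent i.i.d. sequences of customer types and server types, with distributions proportional to $a$ and $b$. Let each customer in turn take the first unmatched compatible server. We use the following result of [3]. If $(a,b)$ is pooled and positive, then the fraction of the first $k$ customers that form a $(c,s)$ match converges almost surely to a constant. We write this constant as $r_{cs}(a,b)/a(\mathcal C)$. The matrix $r(a,b)$ has row sums $a$ and column sums $b$.

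*The conjecture.* A *design* consists of a number $w\in\mathbb R$ and a vector $b$ such that $a_c=\alpha_c\bar F_c(w)$ is positive for all $c$ and $(a,b)$ is pooled. It prescribes the waiting time $w^+$, the idle time $w^-$ and the throughput $\lambda b_s$ of each pool. The cases $w>0$, $w=0$ and $w<0$ are the efficiency-driven, balanced and quality-driven regimes. Little's law suggests the staffing rule of [1]:
$$n_s=\lceil\lambda\nu_s\rceil,\qquad \nu_s=\sum_c r_{cs}(a,b)\,(m_{cs}+w^-). \tag{1}$$
In [1] the conjecture is stated informally. We formalise it as follows.

**Conjecture.** *For every design, the system staffed according to* (1) *satisfies*
$$\lim_{\lambda\to\infty}\limsup_{T\to\infty}\mathbb E\,|R_{cs}(T)-r_{cs}(a,b)|=0\qquad\text{for all }c,s .$$

## 4 Product-form stationary distribution

In Sections 4.1–4.3, arrivals are Poisson and service times at server $i$ are exponential with rate $\mu_i=1/m_s$, where $s$ is the type of $i$. Then $V$ is a Markov process on $\mathbb R^n$.

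### 4.1 Transition rates and balance equations

For a state $v$ with pool minima $y$, let
$$X(v)=\lambda\sum_c\alpha_cH_c(y_{[c]}).$$
Let $q_i(v)$ be the rate at which customers are assigned to server $i$. It is the sum of $\lambda\alpha_c\bar F_c(v_i)$ over the types $c$ that are offered $i$. Hence
$$q_i(v)=\partial X/\partial v_i\quad\text{almost everywhere.} \tag{2}$$
Put $q=\sum_iq_i$. Write $v^{i,u}$ for the vector $v$ with its $i$-th entry replaced by $u$. Under a density $p$, the flow into $v$ caused by assignments to $i$ is
$$I_i(v)=\mathbf 1_{\{v_i>0\}}\int_{-\infty}^{v_i}p(v^{i,u})\,q_i(v^{i,u})\,\mu_ie^{-\mu_i(v_i-u^+)}\,du .$$
The global balance equation reads
$$q(v)p(v)=\frac{d}{du}p(v+u\mathbf 1)\Big|_{u=0}+\sum_iI_i(v). \tag{3}$$
A locally Lipschitz probability density that satisfies (3) almost everywhere is stationary. Indeed, integration of (3) along the lines $v+u\mathbf 1$ gives the forward equation obtained by conditioning on the last jump. That equation has a unique solution because $q\le\lambda$.

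### 4.2 The stationary distribution

**Theorem 1.** *The process $V$ has a unique stationary distribution. Its density is*
$$p(v)\ \propto\ \prod_{c}e^{\lambda\alpha_cH_c(y_{[c]})}\prod_{i=1}^n e^{-\mu_iv_i^+}. \tag{4}$$

*Proof.* The right-hand side is integrable, since $H_c(x)=x$ for $x<0$, $H_c(x)=o(x)$ as $x\to\infty$, and every server is compatible with some type.

As in [6], we verify one identity for each server. In $I_i(v)$, the factor $e^{-\mu_iu^+}$ of $p(v^{i,u})$ cancels against the jump density. By (2), what remains telescopes:
$$\int_{-\infty}^{v_i}e^{X(v^{i,u})}q_i(v^{i,u})\,du=e^{X(v)},$$
because $X(v^{i,u})\to-\infty$ as $u\to-\infty$. Thus $I_i(v)=\mu_i\mathbf 1_{\{v_i>0\}}p(v)$. Differentiating (4) now gives
$$q_i\,p=\partial p/\partial v_i+I_i .$$
Summation over $i$ yields (3).

For uniqueness, start from any state. With positive probability, all servers become idle before the next arrival and the next $n$ customers go to $n$ different servers. So every stationary distribution dominates a measure with a positive density on $(0,\infty)^n$. If there were two, the positive and negative parts of their difference would be mutually singular stationary measures, which is impossible. ∎

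### 4.3 Aggregation of states

Define
$$\kappa_s(x)=\frac1{m_s+x^-},\qquad K_s(x)=\int_0^x\kappa_s(u)\,du,$$
and, for a positive vector $\nu$,
$$\Psi(y)=\sum_c\alpha_cH_c(y_{[c]})-\sum_s\nu_sK_s(y_s). \tag{5}$$
Each $H_c$ is concave and non-decreasing, and each $K_s$ is convex. Hence $\Psi$ is concave.

**Corollary 2.** *With $\nu_s=n_s/\lambda$, the stationary density of $y$ is proportional to $e^{\lambda\Psi(y)}\prod_s\kappa_s(y_s)$. The stationary matching rates are $\alpha_c\,\mathbb E[\bar F_c(y_s)\mathbf 1_{\{y_s=y_{[c]}\}}]$.*

*Proof.* We have $\int_x^\infty e^{-u^+/m_s}du=m_se^{-K_s(x)}$. Integrating (4) over the configurations of pool $s$ with minimum $y_s$ therefore gives a factor proportional to $\kappa_s(y_s)e^{-n_sK_s(y_s)}$. The second claim holds because Poisson arrivals see time averages. ∎

**Remark 1.** For one customer type and one pool, Corollary 2 gives the distribution of the offered waiting time found in [7].

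### 4.4 The infinite matching model

The same calculation applies to the infinite matching model. Place the type-$s$ servers at the points of a Poisson process of rate $b_s$ on $(0,\infty)$, independently for each $s$. Their types then form the required i.i.d. sequence. Let $h_s$ be the position of the first unmatched type-$s$ server. A type-$c$ customer selects the $s\in\mathcal S_c$ with the smallest $h_s$, and this coordinate increases by an exponential variable of rate $b_s$. We regard $h$ as an element of $\mathbb R^{\mathcal S}/\mathbb R\mathbf 1$ and call it the *matching chain*.

Put $A_u=\{s:h_s>u\}$ and
$$\Gamma(h)=\sum_ca_ch_{[c]}-\sum_sb_sh_s=-\int_{\mathbb R}\big[b(A_u)-a(\mathcal U(A_u))\big]\,du .$$
If $(a,b)$ is pooled, there is a $\gamma_0>0$ such that
$$\Gamma(h)\le-\gamma_0\,(\max h-\min h). \tag{6}$$

**Lemma 3.** *Let $(a,b)$ be pooled and positive. For any absolutely continuous initial distribution of the matching chain, the matching frequencies converge almost surely to $r(a,b)/a(\mathcal C)$. Moreover,*
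$$r_{cs}(a,b)=a_c\,\mathbb P(h_s=h_{[c]}),\qquad s\in\mathcal S_c, \tag{7}$$
*where $h$ has density proportional to $e^{\Gamma}$.*

*Proof.* The first points of the Poisson processes give an initial state with a positive density. By [3], the frequencies therefore converge almost surely from Lebesgue-almost every initial state. This proves the first claim.

Now put $X(h)=\sum_ca_ch_{[c]}$. Coordinate $s$ moves with probability $\partial_sX/a(\mathcal C)$. As in Theorem 1, the flow into $h$ through this coordinate telescopes, and it equals $b_se^{\Gamma(h)}/a(\mathcal C)$. These flows sum to $e^{\Gamma(h)}$, which is therefore invariant. It is integrable by (6). Starting the chain from this distribution and taking expectations gives (7). ∎

Formula (7) is another form of the formula in [3].

## 5 The many-server limit

We return to renewal arrivals and general service times. Throughout this section Condition 1 holds, $\lambda\to\infty$ and $n_s/\lambda\to\nu_s>0$. Corollary 2 suggests that $y$ concentrates on the set $\mathcal Y$ of maximisers of (5). We show that this is true for all service time densities.

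### 5.1 The limiting rates

For $y\in\mathbb R^{\mathcal S}$, let $a_c(y)=\alpha_c\bar F_c(y_{[c]})$ and $b_s(y)=\nu_s\kappa_s(y_s)$. Concavity of $H_c$ and convexity of $K_s$ give
$$\Psi(y')-\Psi(y)\le\sum_ca_c(y)\,(y'_{[c]}-y_{[c]})-\sum_sb_s(y)\,(y'_s-y_s). \tag{8}$$
A *flow* for $(a,b)$ is a non-negative matrix, supported on the compatible pairs, with row sums $a$ and column sums $b$. Consider the graph formed by the pairs that are used by at least one flow. We call its components *blocks*, ignoring customer types with $a_c=0$.

**Lemma 4.**

1. *The set $\mathcal Y$ is non-empty, and $a(y)$ and $b(y)$ are constant on it.*
2. *If some flow for $(a(y),b(y))$ uses only pairs with $y_s=y_{[c]}$, then $y\in\mathcal Y$.*
3. *If $(a,b)$ admits a flow, then every block contains all compatible pairs between its types, and the restriction of $(a,b)$ to a block is pooled.*

*Proof.* 1. The function $K_s$ is linear on $[0,\infty)$ and logarithmic on $(-\infty,0)$. With the growth of $H_c$ noted in the proof of Theorem 1, this gives $\Psi(y)\to-\infty$ as $|y|\to\infty$.

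On a segment between two maximisers $y$ and $y'$, every concave term of (5) is affine. Hence $K_s$ is affine between $y_s$ and $y'_s$, and $H_c$ is affine between $y_{[c]}$ and $y'_{[c]}$. Their derivatives are continuous, so they agree at the end points.

2. If $x$ is such a flow, the right-hand side of (8) equals $\sum_{c,s}x_{cs}(y'_{[c]}-y'_s)\le0$.

3. By averaging, one flow is positive on all used pairs. A compatible pair within a block closes a cycle of used pairs, and a small amount of flow can be moved around this cycle. So that pair is used as well.

Let $A$ be a non-empty proper subset of the server types of a block. By connectivity, some customer type sends flow both to $A$ and to the rest of the block. This gives the strict inequality in Condition 2. ∎

In the rest of this section and in the appendices, $a$ and $b$ denote the values on $\mathcal Y$. Lemma 6 below shows that they admit a flow. We define $r^*$ by applying (7) to each block separately, with $r^*_{cs}=0$ for all other pairs.

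### 5.2 Convergence of the matching rates

**Theorem 5.** *Let Condition 1 hold, let $n_s/\lambda\to\nu_s>0$, and let $T=T(\lambda)\to\infty$ at any speed. Then*
$$\mathbb E\,|R_{cs}(T)-r^*_{cs}|\to0\qquad\text{for all }c,s .$$
*Moreover, for each $\varepsilon>0$, the expected number of customers who arrive in $[0,T]$ and find $y$ at distance more than $\varepsilon$ from $\mathcal Y$ is $o(\lambda T)$.*

The proof works on two time scales. Denote the start epoch and the service time of a served customer $k$ by $z_k$ and $\sigma_k$. Let $\theta_s=g_s/\bar G_s$ be the hazard rate, taken to be zero at negative arguments and where $\bar G_s=0$. The scaled completion intensity of pool $s$ is
$$\beta_s(u)=\frac1\lambda\sum_{k\text{ assigned to }s}\theta_s(u-z_k)\,\mathbf 1_{\{z_k\le u<z_k+\sigma_k\}} .$$
The next lemma describes the slow time scale.

**Lemma 6.** *Under the assumptions of Theorem 5, the following hold.*

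1. *The second claim of Theorem 5 is true.*
2. *Every limit point of $\mathbb E\,R(T)$ is a flow for $(a,b)$.*
3. *If $\tau$ is uniform on $[0,T]$ and independent of the system, then $\beta_s(\tau)\to b_s$ in probability.*
4. *$\mathbb E\,|Y_s(T)-T|=o(T)$.*

*Proof.* See Appendix A. ∎

*Proof of Theorem 5.* By Lemma 6(2), the rates of pairs outside the blocks tend to zero. By Lemma 6(3), the free epochs of pool $s$ are locally close to a Poisson process of rate $\lambda b_s$. Appendix B shows that, within a block, the vector $\lambda Y$ consequently follows the matching chain up to negligible errors, and that it is tight modulo constants. Lemma 3 then identifies the rates. ∎

### 5.3 The conjecture for server-dependent service times

**Corollary 7.** *The conjecture holds under Condition 1. Suppose in addition that $w<0$, or that no $z\ge0$ other than $w$ satisfies $\bar F_c(z)=\bar F_c(w)$ for all $c$. Then, for all but a vanishing fraction of the served customers, the waiting time is close to $w^+$ and the preceding idle time of the server is close to $w^-$.*

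*Proof.* Under Condition 1, rule (1) gives $\nu_s=b_s/\kappa_s(w)$. So $a(w\mathbf 1)$ and $b(w\mathbf 1)$ are the vectors of the design.

With $y=w\mathbf 1$, the right-hand side of (8) is $\Gamma(y')$. By (6), $w\mathbf 1$ maximises $\Psi$ and every maximiser is a constant vector.

Condition 2 forces the graph to be connected, and by (7) the flow $r(a,b)$ uses every compatible pair. Hence there is a single block, and $r^*=r(a,b)$. Theorem 5 holds for every $T(\lambda)\to\infty$, which gives the iterated limit in the conjecture.

Under the additional assumption, Lemma 4(1) implies $\mathcal Y=\{w\mathbf 1\}$. ∎

**Remark 2.** Theorem 5 does not require the staffing to come from a design. In general the coordinates of a maximiser take several values, which give the waiting or idle times of the different subsystems. This establishes a decomposition with abandonments of the kind discussed in [4]. The limit depends on the service time distributions only through their means.

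## 6 Service times that depend on both types

We now drop Condition 1. Let a $(c,s)$ service time be $m_{cs}$ times a positive random variable with mean one and a fixed distribution, for example the exponential one.

**Theorem 8.** *Fix $w\in\mathbb R$, and give all customer types a common patience tail $\bar F$ with $\bar F(w)>0$. There is a system with seven server types and ten customer types that has two designs $(w,b)$ and $(w,b')$ with the following properties.*

1. *Rule* (1) *gives the same staffing for both designs.*
2. *For each of the two designs and all $\lambda$ and $T$, there is a pair $(c,s)$ for which $\mathbb E\,R_{cs}(T)$ differs from the prescribed rate by at least $0.4\,a_c$.*

*In particular, the conjecture is false in each of the three regimes.*

The proof occupies the next two subsections. We first find two designs between which no pool only gains or only loses. We then choose the mean service times so that the gains and losses cancel.

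### 6.1 Choice of model parameters

The server types are a hub $0$ and six leaves $1,2,3,1',2',3'$. For each leaf $i$ there is a *base* customer type $e_i$, compatible with $\{0,i\}$. There are also four *test* types, compatible with
$$\{1,3\},\qquad\{1,2,3\},\qquad\{1',3'\},\qquad\{1',2',3'\}.$$
Let $a_c=1$ for the base types and $a_c=\gamma$ for the test types. Given numbers $p_i\in(0,1)$, put
$$b_i=p_i,\qquad b_0=\sum_i(1-p_i)+4\gamma .$$
Since $r(a,b)$ is homogeneous, we may rescale $a$ and $b$ so that $\alpha=a/\bar F(w)$ sums to one. We suppress this factor.

For $\gamma=0$, the pair $(a,b)$ is pooled. Indeed, if $0\notin A$ then $a(\mathcal U(A))=0$, and if $0\in A$ then $b(A)-a(\mathcal U(A))=\sum_{i\notin A}(1-p_i)$. So the pair is also pooled for small $\gamma$. By (6) and dominated convergence, the probabilities in (7) are continuous at $\gamma=0$.

For $\gamma=0$ and $h_0=0$, the density $e^\Gamma$ factorises into the terms $\exp(\min(h_i,0)-p_ih_i)$. Thus the $h_i$ are independent. With probability $p_i$, the variable $-h_i$ is exponential with rate $1-p_i$. Otherwise $h_i$ is exponential with rate $p_i$.

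For a group of three leaves and a small $\eta>0$, consider the two profiles
$$\text{light: }(p_1,p_2,p_3)=\eta\,(3,3,10),\qquad \text{heavy: }(p_1,p_2,p_3)=\mathbf 1-\eta\,(3,3,1).$$
Let $\eta\to0$. Under the light profile, $\eta(h_1,h_2,h_3)$ converges to independent exponential variables with rates $3,3,10$. Under the heavy profile, $-\eta(h_1,h_2,h_3)$ converges to independent exponential variables $E_1,E_2,E_3$ with rates $3,3,1$. For these,
$$\mathbb P(E_3>E_1)=\tfrac34,\qquad \mathbb P\big(E_3>\max(E_1,E_2)\big)=\tfrac67\cdot\tfrac34=\tfrac9{14}.$$
By (7), as first $\gamma\to0$ and then $\eta\to0$, the shares $r_{cs}/a_c$ have the following limits.

| Customer type | Leaf | Light | Heavy |
|---|---|---|---|
| $e_i$ | $i$ | $0$ | $1$ |
| $\{1,3\}$ | $3$ | $10/13$ | $3/4$ |
| $\{1,2,3\}$ | $1$ or $2$ | $3/16$ | $5/28$ |

Note that $3/4<10/13$ and $5/28<3/16$. In passing from the light to the heavy profile, every leaf therefore gains on its base type and loses on a test type.

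Fix $\eta$ and then $\gamma$ so small that these strict inequalities hold, and so that the shares in the first row are below $0.1$ and above $0.9$, respectively. Let $b$ give the heavy profile to the unprimed leaves and the light profile to the primed ones. Let $b'$ do the opposite. Put $r=r(a,b)$ and $r'=r(a,b')$.

### 6.2 Staffing and performance

For $s\in\{1,2,3\}$, the column $(r_{cs}-r'_{cs})_c$ has entries of both signs. Hence there are positive numbers $\omega_{cs}$ such that
$$\sum_c(r_{cs}-r'_{cs})\,\omega_{cs}=0. \tag{9}$$
Let $\iota$ be the map that exchanges primed and unprimed types. Then $r'_{cs}=r_{\iota c,\iota s}$. If we set $\omega_{\iota c,\iota s}=\omega_{cs}$, equation (9) holds for the primed leaves too. It holds for the hub with $\omega_{c0}=1$, because $b_0=b'_0$.

Multiply $\omega$ by a constant so that all its entries exceed $w^-$, and take $m_{cs}=\omega_{cs}-w^-$. By (9), rule (1) gives the same vector $\nu$ for both designs. This proves the first claim.

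It follows that $\nu_{\iota s}=\nu_s$, so the staffed system is invariant under $\iota$. Therefore
$$\mathbb E\,R_{e_1,1}(T)=\mathbb E\,R_{e_{1'},1'}(T)\qquad\text{for all }\lambda\text{ and }T .$$
Each design prescribes a share above $0.9$ for one of these two pairs and a share below $0.1$ for the other. This proves the second claim. ∎

**Remark 3.** Theorem 8 shows that the prescribed rates are not attained. It does not determine the rates that are attained. In particular, we do not know whether they equal $r(\tilde a,\tilde b)$ for some other pair $(\tilde a,\tilde b)$. We also leave open the case of service times that depend only on the customer type.

## References

[1] I. Adan, M. Boon and G. Weiss. Design heuristic for parallel many server systems. *European Journal of Operational Research* 273, 2019.

[2] I. Adan, A. Bušić, J. Mairesse and G. Weiss. Reversibility and further properties of FCFS infinite bipartite matching. *Mathematics of Operations Research* 43, 2018.

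[3] I. Adan and G. Weiss. Exact FCFS matching rates for two infinite multitype sequences. *Operations Research* 60, 2012.

[4] I. Adan and G. Weiss. A skill based parallel service system under FCFS-ALIS: steady state, overloads, and abandonments. *Stochastic Systems* 4, 2014.

[5] R. Atar, W. Kang, H. Kaspi and K. Ramanan. Long-time limit of nonlinearly coupled measure-valued equations that model many-server queues with reneging. *SIAM Journal on Mathematical Analysis* 55, 2023.

[6] U. Ayesta, T. Bodas, J.L. Dorsman and I.M. Verloop. A token-based central queue with order-independent service rates. arXiv:1902.02137, 2019.

[7] F. Baccelli and G. Hebuterne. On queues with impatient customers. In *Performance '81*, North-Holland, 1981.

[8] R. Caldentey, E.H. Kaplan and G. Weiss. FCFS infinite bipartite matching of servers and customers. *Advances in Applied Probability* 41, 2009.

[9] F. Castro, H. Nazerzadeh and C. Yan. Matching queues with reneging: a product form solution. *Queueing Systems* 96, 2020.

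[10] S. Foss and N. Chernova. On the stability of a partially accessible multi-station queue with state-dependent routing. *Queueing Systems* 29, 1998.

[11] K. Gardner and R. Righter. Product forms for FCFS queueing models with arbitrary server-job compatibilities: an overview. *Queueing Systems* 96, 2020.

[12] P.J. Hunt and T.G. Kurtz. Large loss networks. *Stochastic Processes and their Applications* 53, 1994.

[13] O. Kallenberg. *Random Measures, Theory and Applications.* Springer, 2017.

[14] Y. Liu and W. Whitt. Nearly periodic behavior in the overloaded G/D/s+GI queue. *Stochastic Systems* 1, 2011.

[15] Y. Nov, G. Weiss and H. Zhang. Fluid models of parallel service systems under FCFS. *Operations Research* 70, 2022.

[16] A.L. Stolyar and E. Yudovina. Systems with large flexible server pools: instability of "natural" load balancing. *Annals of Applied Probability* 23, 2013.

[17] R. Talreja and W. Whitt. Fluid models for overloaded multiclass many-server queueing systems with first-come, first-served routing. *Management Science* 54, 2008.

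[18] J. Visschers, I. Adan and G. Weiss. A product form solution to a system with multi-type jobs and multi-type servers. *Queueing Systems* 70, 2012.

[19] D. Zhan and G. Weiss. Many-server scaling of the N-system under FCFS-ALIS. *Queueing Systems* 88, 2018.

## Appendix A. Proof of Lemma 6

Let $N$ be the number of arrivals in $[0,T]$, so that $N/(\lambda T)\to1$ in $L^1$. Let $\tau$ be uniform on $[0,T]$ and independent of the system. We show that the system seen from $\tau$ has a stationary limit, and that this limit is constant in time. Standard facts on convergence and stationarity of random measures can be found in [13].

**Bounds on the state.** Suppose that $y_s(t)<-x$. Then some type-$s$ server was idle throughout $[t-x,t]$. Every compatible customer arriving in this interval took a server that had been idle since before $t-x$, so there were at most $n$ such customers. By the law of large numbers, there is therefore a constant $x_0$ with
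$$\mathbb P(y_s(\tau)<-x_0)\to0 .$$

Call work *late* if it is performed at least $x$ time units after the arrival of the customer. The late work of customer $k$ is at most $\sigma_k\mathbf 1_{\{\text{patience}>x/2\}}+(\sigma_k-x/2)^+$. Its mean is thus at most some $\varepsilon_x$, where $\varepsilon_x\to0$ as $x\to\infty$.

If $y_s(t)>x$, then at time $t+x$ all $n_s$ servers are performing late work for customers who arrived by time $t$. Hence
$$n_sT\,\mathbb P(y_s(\tau)>x)\le\varepsilon_x\,\mathbb EN,\qquad n_s\,\mathbb E\,(Y_s(T)-T-x)^+\le\varepsilon_x\,\mathbb EN .$$
So $y(\tau)$ is tight, and $\mathbb E(Y_s(T)-T)^+=o(T)$. Also $Y_s(T)\ge Y_s(\tau)\ge\tau-x_0$ with probability tending to one. Restricting to $\tau\ge(1-\varepsilon)T$ and using $Y_s\ge0$ gives $\mathbb E(T-Y_s(T))^+=o(T)$. This proves claim 4.

**Passage to a limit.** Move the time origin to $\tau$. We introduce three families of measures, all with atoms of mass $1/\lambda$:

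- $M_{cs}$ has atoms at the arrival epochs of type-$c$ customers assigned to pool $s$;
- $B_s$ has atoms at the service starts of pool $s$;
- $D_s$ has atoms at the service completions of pool $s$.

Let $\Phi(x,\sigma)$ be measurable and vanish for all large $x$. Averaging over $\tau$ shows that
$$\mathbb E\,\frac1\lambda\sum_{k\text{ assigned to }s}|\Phi(z_k-\tau,\sigma_k)|\le(1+o(1))\iint|\Phi(x,\sigma)|\,g_s(\sigma)\,d\sigma\,dx. \tag{10}$$
The measures are therefore tight. The functions $Y_s$ are monotone with tight values. Along a subsequence of any given sequence, all these objects converge jointly in distribution, the measures vaguely and the functions at their continuity points.

We use a Skorokhod representation and keep the same symbols for the limits. A fixed shift changes the distribution of $\tau$ by $O(1/T)$ in total variation, so the limit $(M,B,D,y)$ is stationary.

The scaled empirical measure of arrival epochs, types and patience times converges to a product measure. Near a continuity point of $Y$, the prelimit functions are uniformly close to the limit. Differentiation at Lebesgue points then shows that $M_{cs}$ has a density $J_{cs}$, and that for almost every $t$,
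$$\sum_sJ_{cs}(t)=\alpha_c\bar F_c(y_{[c]}(t)),\qquad J_{cs}(t)=0\ \text{ if }y_s(t)>y_{[c]}(t). \tag{11}$$
Put $M_s=\sum_cM_{cs}$ and $J_s=\sum_cJ_{cs}$, and note that $J_s\le1$.

A customer assigned to pool $s$ at time $t$ uses up the free epoch $Y_s(t-)$ and starts service at $\max(Y_s(t-),t)$. In the limit, $Y_s$ is continuous $M_s$-almost everywhere, and $Y_s(t)\to\pm\infty$ as $t\to\pm\infty$. Consequently:

$$D_s\text{ is the image of }M_s\text{ under }Y_s,\qquad B_s\text{ is the image of }M_s\text{ under }t\mapsto\max(Y_s(t),t). \tag{12}$$

Suppose that the right-hand side of (10) is finite. We claim that, jointly with the convergence above,
$$\frac1\lambda\sum_{k\text{ assigned to }s}\Phi(z_k-\tau,\sigma_k)\ \Rightarrow\ \iint\Phi(x,\sigma)\,g_s(\sigma)\,d\sigma\,B_s(dx). \tag{13}$$
By (10) and Fatou's lemma, $\mathbb EB_s$ is dominated by Lebesgue measure. So it suffices to treat continuous $\Phi$ with compact support.

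For such $\Phi$, subtract from each term its average over $\sigma_k$. This gives martingale differences, because $\sigma_k$ is independent of the earlier customers and of the assignment of $k$. By (10) applied to $\Phi^2$, their scaled sum has variance $O(1/\lambda)$. The claim follows from vague convergence.

Taking $\Phi(x,\sigma)=\phi(x+\sigma)$ in (13), with $\phi$ continuous and compactly supported, gives $D_s=g_s*B_s$. So $D_s$ has a density $d_s$.

Split $d_s=d_s^{I}+d_s^{W}$ into the images under $Y_s$ of $\mathbf 1_{\{y_s<0\}}M_s$ and of $\mathbf 1_{\{y_s\ge0\}}M_s$. If $y_s(t)\ge0$ and $u=Y_s(t)$, then $Y_s(u)\ge Y_s(t)=u$. Hence $d_s^W$ vanishes on $\{y_s<0\}$. By (12), $B_s$ has the density
$$f_s=J_s\mathbf 1_{\{y_s<0\}}+d_s^W,\qquad\text{and}\qquad d_s=g_s*f_s. \tag{14}$$
The two terms of $f_s$ have disjoint supports.

**The start rates are constant.** For a stationary process $f$, write $\langle f\rangle=\mathbb E\int_0^1f(t)\,dt$. We use the following fact. Let $f\ge0$ be stationary, let $\chi$ be strictly convex, and suppose that $\langle f\rangle$ and $\langle|\chi(f)|\rangle$ are finite. Then
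$$\langle\chi(g_s*f)\rangle\le\langle\chi(f)\rangle, \tag{15}$$
with equality only if $f$ is almost surely constant in time.

The inequality is Jensen's. In the case of equality, $f(\cdot-x)=g_s*f$ almost everywhere, for all $x$ in a set of positive measure. The periods of $f$ then contain the difference set of that set, and hence an interval. So $f$ is constant.

We first show that $f_s\le1$. By (14), $f_s\le\max(1,d_s)$. So the process $\phi=(f_s-1)^+$ satisfies
$$\phi\le(d_s-1)^+\le g_s*\phi .$$
The two ends have the same finite mean, so $\phi=g_s*\phi$. By (15) with $\chi(x)=\sqrt{1+x^2}$, the process $\phi$ is constant in time. By (12) and $J_s\le1$, the function $B_s([0,x])-x$ is bounded above for $x\ge0$. The constant is therefore zero.

Thus $f_s\le1$, and $d_s=g_s*f_s$ is continuous and at most one. By (12), $D_s([Y_s(t),Y_s(t')])=M_s([t,t'])$. It follows that
$$d_s(Y_s(t))\,Y_s'(t)=J_s(t)\quad\text{for almost every }t. \tag{16}$$

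Now take $\psi(x)=x\log x$. From (14) and $d_s\ge d_s^W$ we obtain
$$\psi(f_s)=\psi(J_s)\mathbf 1_{\{y_s<0\}}+\psi(d_s^W),\qquad \psi(d_s)\ge\psi(d_s^W)+d_s^I\log d_s .$$
A random measure on $\mathbb R^2$ that is stationary under diagonal shifts has two marginals of equal intensity. We apply this to the image of $-J_s\mathbf 1_{\{y_s<0\}}\log d_s(Y_s)\,dt$ under $t\mapsto(t,Y_s(t))$. The result is
$$\langle d_s^I\log d_s\rangle=\langle J_s\mathbf 1_{\{y_s<0\}}\log d_s(Y_s)\rangle .$$
Combining this with (15), (16) and $\log Y_s'\le Y_s'-1=y_s'$ gives
$$0\le\langle\psi(f_s)\rangle-\langle\psi(d_s)\rangle\le\langle J_s\mathbf 1_{\{y_s<0\}}\log Y_s'\rangle\le\langle J_s\mathbf 1_{\{y_s<0\}}\,y_s'\rangle. \tag{17}$$

For almost every $t$, all $s\in\mathcal S_c$ with $y_s=y_{[c]}$ have $y_s'=y_{[c]}'$. By (11), the terms on the right of (17) therefore add up to a derivative:
$$\sum_sJ_s\mathbf 1_{\{y_s<0\}}\,y_s'=\sum_c\alpha_c\,\frac{d}{dt}\min(y_{[c]},0).$$
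This is the counterpart of (2).

The process $\min(y_{[c]},0)$ is stationary and bounded, and it becomes non-decreasing when $t$ is added. Its jumps and its singular part are thus non-negative, so its derivative has mean at most zero. Hence the right-hand sides of (17) have a non-positive sum, and equality holds in (15) for every $s$. We conclude that $f_s=d_s$ is almost surely constant in time.

**The state is constant and lies in $\mathcal Y$.** Apply (13) with $\Phi=\mathbf 1_{\{x\le0<x+\sigma\}}$. The scaled number of busy type-$s$ servers at time $\tau$ converges to $d_sm_s$.

The idle servers correspond to the completions in $[Y_s(0),0]$. By stationarity, 0 is almost surely a continuity point of $Y_s$. So their scaled number converges to $d_sy_s(0)^-$, and
$$\nu_s=d_s\,\big(m_s+y_s(0)^-\big). \tag{18}$$
In particular $d_s>0$. By (12), $Y_s$ is then Lipschitz, and $J_s=d_s(1+y_s')$. Using (11) once more,
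$$\frac{d}{dt}\Big[\sum_c\alpha_cH_c(y_{[c]})-\sum_sd_sy_s\Big]=\sum_s(J_s-d_s)\,y_s'=\sum_sd_s\,(y_s')^2 .$$
The expression in brackets is stationary and non-decreasing, and hence constant. So $y$ is constant in time and $J_s=d_s$.

By (11) and (18), the matrix $\int_0^1J_{cs}\,dt$ is a flow for $(a(y),b(y))$ that uses only pairs with $y_s=y_{[c]}$. Lemma 4 gives $y\in\mathcal Y$ and $d_s=b_s$ almost surely.

**Conclusion.** The limit of $Y$ is continuous, so the convergence of $Y$ is locally uniform. Up to $o(1)$, the expected sum of a bounded quantity over the arrivals in $[0,T]$, divided by $\lambda T$, equals its expected sum over the arrivals in $[\tau,\tau+1]$, divided by $\lambda$. This gives claim 1. It also gives $\mathbb E\,R_{cs}(T)\to\langle J_{cs}\rangle$ along the subsequence, which proves claim 2.

Finally, (13) with $\Phi=\theta_s(-x)\mathbf 1_{\{x\le0<x+\sigma\}}$ gives $\beta_s(\tau)\Rightarrow b_s\int g_s=b_s$. This is claim 3. ∎

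## Appendix B. Completion of the proof of Theorem 5

**Revealing the free epochs one at a time.** Let $\mathcal F_0$ contain the arrival epochs and the initial order of the servers. After each customer, we reveal its type, its patience and its assignment. We also reveal the smallest free epoch of each pool and the server to which it belongs. This defines a filtration $(\mathcal F_k)$.

Assignments depend on the free epochs only through the pool minima. By induction, given $\mathcal F_k$, the unrevealed free epochs are independent. Each is a known start epoch plus a service time, conditioned to exceed the current minimum of its pool.

Consider an assignment of customer $k$ to pool $s$ after which this pool has no unused server. It moves $Y_s$ from some value $Y$ to a new value $\tilde Y$. The variable $\tilde Y$ is a minimum of conditionally independent variables, and their total hazard rate at $u\in[Y,\tilde Y)$ is $\lambda\beta_s(u)$. Hence
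$$\xi_k=\lambda\int_Y^{\tilde Y}\beta_s(u)\,du$$
is a standard exponential variable, independent of $\mathcal F_{k-1}$ and of the type and patience of customer $k$.

For all other customers, let $\xi_k$ be a fresh standard exponential variable, which we include in $\mathcal F_k$. Let $c_k$ be the type of customer $k$, and let $U_k$ be the value of $\bar F_{c_k}$ at its patience. Then $c_k$, $U_k$, $\xi_k$ and $\mathcal F_{k-1}$ are independent, and $U_k$ is uniform on $(0,1)$. Almost surely, customer $k$ is served if and only if $U_k\le\bar F_{c_k}(y_{[c_k]})$.

The intervals $[Y,\tilde Y)$ of pool $s$ partition $[0,Y_s(T))$. By Lemma 6(2),
$$\mathbb E\int_0^{Y_s(T)}\beta_s\,du\le T\sum_c\mathbb E\,R_{cs}(T)=b_sT+o(T).$$
We have $|\beta_s-b_s|=\beta_s-b_s+2(b_s-\beta_s)^+$, and the last term is bounded. So Lemma 6(3) and 6(4) give
$$\mathbb E\int_0^{Y_s(T)}|\beta_s-b_s|\,du=o(T). \tag{19}$$

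**Comparison with the matching chain.** Fix a block, with customer types $\mathcal C'$ and server types $\mathcal S'$. From now on, $\Gamma$ and $h_{[c]}$ refer to this block. Let $h^k=(\lambda Y_s)_{s\in\mathcal S'}$ after customer $k$, so that $h^0=0$.

Call customer $k$ *selected* if $c_k\in\mathcal C'$ and $\alpha_{c_k}U_k\le a_{c_k}$. A customer is selected and of type $c$ with probability $a_c$.

For a selected customer, let $s_k$ minimise $h^{k-1}_s$ over $\mathcal S_{c_k}\cap\mathcal S'$, with ties broken in a fixed order. Let $\zeta_k$ be the vector with entry $\xi_k/b_{s_k}$ at $s_k$ and zeros elsewhere. For all other customers put $\zeta_k=0$.

Call customer $k$ *regular* in either of the following cases:

- it is selected and is assigned to a previously used server of type $s_k$;
- it is not selected and is not assigned to $\mathcal S'$.

The expected number of irregular customers among the first $N$ is $o(\lambda T)$. Indeed, at most $n$ customers take an unused server. By Lemma 6(2), few customers use a pair outside the blocks. By Lemma 6(1), $\alpha_c\bar F_c(y_{[c]})$ is close to $a_c$ for most customers.

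Put $\delta_k=h^k-h^{k-1}-\zeta_k$. An assignment to $s\in\mathcal S'$ that moves $Y_s$ from $Y$ to $\tilde Y$ satisfies
$$\Big|\lambda(\tilde Y-Y)-\frac{\xi_k}{b_s}\Big|\le\frac\lambda{b_s}\int_Y^{\tilde Y}|\beta_s-b_s|\,du .$$
An irregular customer contributes at most a further constant times $\xi_k$ to $|\delta_k|$, and $\xi_k$ is independent of whether $k$ is regular. With (19), we obtain
$$\mathbb E\sum_{k\le N}|\delta_k|=o(\lambda T). \tag{20}$$

**Tightness.** Let $\bar h$ be the $b$-weighted mean of $h$. Put $\|h\|^2=\sum_{s\in\mathcal S'}b_s(h_s-\bar h)^2$ and, for $x>0$,
$$L(h)=\sqrt{x^2+\|h\|^2}.$$
The function $L$ is Lipschitz, uniformly in $x$. It has $\partial_sL=b_s(h_s-\bar h)/L$, and its second derivatives are $O(1/x)$.

The block is pooled by Lemma 4(3). With $h=h^{k-1}$, Taylor's formula and (6) give constants $\gamma_1,C>0$ such that
$$\mathbb E\big[L(h+\zeta_k)-L(h)\mid\mathcal F_{k-1}\big]\le\frac{\Gamma(h)}{L(h)}+\frac Cx\le-\gamma_1\frac{\|h\|}{L(h)}+\frac Cx .$$
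Sum over $k\le N$, and use (20) and $L(h^N)\ge L(h^0)$. It follows that the expected number of $k\le N$ with $\|h^{k-1}\|>x$ is at most
$$\Big(\frac{\sqrt2\,C}{\gamma_1x}+o(1)\Big)\lambda T .$$
Thus, if $K$ is uniform on $\{1,\dots,N\}$, then $h^K$ is tight modulo constants.

**Identification of the limit.** Take a subsequential limit in distribution of the sequence $(h^{K+j-1},c_{K+j},U_{K+j},s_{K+j},\xi_{K+j})_{j\ge0}$. The limit is stationary, and it inherits the independence properties above. By (20), it obeys the recursion $h^j=h^{j-1}+\zeta_j$ exactly, with $s_j$ a minimiser.

Every coordinate moves infinitely often. Otherwise $\|h^j\|\to\infty$, which has probability zero by stationarity.

Consider a fixed sequence of moves that includes all coordinates. On this event, $h^j$ is the initial state plus an independent sum of exponential variables in each coordinate. The distribution of $h^j$ restricted to such events is therefore absolutely continuous. Letting $j\to\infty$ shows that the stationary distribution is absolutely continuous.

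So ties do not occur, and at the selected customers the limit is the matching chain of the block. By Lemma 3, the fraction of the first $\ell$ indices that are selected with $(c_j,s_j)=(c,s)$ converges to $r^*_{cs}$ as $\ell\to\infty$. The convergence holds almost surely and in $L^1$.

Given $\varepsilon>0$, choose $\ell$ so that this $L^1$ distance is below $\varepsilon$. Irregular customers are negligible. Hence the fraction of $(c,s)$ assignments among customers $K,\dots,K+\ell-1$ is eventually within $2\varepsilon$ of $r^*_{cs}$ in $L^1$.

Up to an error that vanishes in $L^1$, $R_{cs}(T)$ is the average of this fraction over $K$. It follows that $\mathbb E\,|R_{cs}(T)-r^*_{cs}|\to0$ along the subsequence. Every sequence has such a subsequence, so the theorem is proved. ∎
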